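\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Xh}{\widehat X}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal constants on Heisenberg groups]{Optimal constants in gradient bounds and logarithmic Sobolev inequalities for the heat kernel on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant $C_p(n)$ in the bound $|\nabla P_tf|\le C_p(n)\,(P_t|\nabla f|^p)^{1/p}$ for the heat semigroup on the Heisenberg group $\HH^n$. We disprove the conjecture that $C_1(1)=C_2(1)=\sqrt2$. We then show that, although $\HH^n$ satisfies no Bakry--\'Emery curvature bound, the best constants tend to the Euclidean value $1$ as $n\to\infty$, and we find the rate: $C_p(n)=1+\frac2{3n}+O(n^{-2})$ if $1<p<\infty$, and $C_1(n)-1$ is exactly of order $1/n$. The Poincar\'e and logarithmic Sobolev constants of the heat kernel also exceed the Gaussian ones by an amount of exact order $1/n$. For $p=1$, the proof uses a unit vector field built from the phase of the gradient of the heat kernel.
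\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Let $\HH^n=\C^n\times\R$ be the Heisenberg group. Its points are written $(w,z)$, with $w_j=x_j+i\,y_j$, and its law is
\[
(w,z)\cdot(\tilde w,\tilde z)=\Big(w+\tilde w,\;z+\tilde z+\tfrac12\sum_{j=1}^n(x_j\,\tilde y_j-y_j\,\tilde x_j)\Big)\,.
\]
The left-invariant vector fields
\[
X_j=\partial_{x_j}-\tfrac12\,y_j\,Z\,,\quad Y_j=\partial_{y_j}+\tfrac12\,x_j\,Z\,,\quad Z=\partial_z
\]
define the horizontal gradient $\nabla f=(X_1f,Y_1f,\dots,X_nf,Y_nf)$ and the sub-Laplacian $L=\sum_j(X_j^2+Y_j^2)$. We set $P_t=e^{tL/2}$ and denote by $\mu$ the heat kernel measure, that is, $\int f\,d\mu=P_1f(0)$.

For $1\le p<\infty$, let $C_p(n)$ be the best constant in the \emph{gradient bound}
\begin{equation}\label{GB}
|\nabla P_tf|\le C_p(n)\,\big(P_t|\nabla f|^p\big)^{1/p}\quad\forall\,t>0\,,\;\forall\,f\in C_c^\infty(\HH^n)\,.
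\end{equation}
It is nonincreasing in $p$. Let $A(n)$ and $B(n)$ be the best constants in the Poincar\'e and logarithmic Sobolev inequalities
\[
\Var_\mu(f)\le A(n)\int|\nabla f|^2\,d\mu\,,\quad\int f^2\log\frac{f^2}{\int f^2\,d\mu}\,d\mu\le2\,B(n)\int|\nabla f|^2\,d\mu\,.
\]
On the Euclidean space, all these constants are equal to $1$. B.~Driver and T.~Melcher proved in~\cite{DM} that $C_p(1)$ is finite if $p>1$ and that $C_2(1)\ge\sqrt2$. H.-Q.~Li proved in~\cite{Li} that
\begin{equation}\label{LiThm}
C_1(1)<\infty\,.
\end{equation}
We are interested in three questions about the size of the constants.
\begin{enumerate}
\item[(Q1)] Is the lower bound of Driver and Melcher optimal, that is, do we have $C_2(1)=\sqrt2$, or even $C_1(1)=\sqrt2$\,?
\item[(Q2)] How does $C_p(n)$ behave when $n$ is large\,?
\item[(Q3)] How far are $A(n)$ and $B(n)$ from their Gaussian values\,?
\end{enumerate}
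The first question goes back to~\cite{DM,BBBC}, and the conjectured answer is yes. This conjecture is false.

\begin{Theo}\label{Thm1}
On the first Heisenberg group, we have
\[
C_1(1)^2\ge C_2(1)^2\ge\frac{4563}{1975}>2.31\,.
\]
\end{Theo}

In high dimensions, on the contrary, test functions of the type used in~\cite{DM} give the exact first order term.

\begin{Theo}\label{Thm2}
For any $n\ge3$, we have
\[
1+\frac4{3\,n+1}\le C_2(n)^2\le1+\frac4{3\,n-8}\,,
\]
and the lower bound also holds if $n=1$ or $2$. For any fixed $p\in(1,\infty)$,
\[
C_p(n)=1+\frac2{3\,n}+O\big(n^{-2}\big)\quad\mbox{as}\quad n\to\infty\,.
\]
\end{Theo}

The proof of the upper bound gives no information in the limit $p\to1$. This endpoint is the one which matters for entropy inequalities, and it requires a different construction.

\begin{Theo}\label{Thm3}
There is an absolute constant $K$ such that, for any $n\ge1$,
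\[
1+\frac4{3\,n+1}\le C_1(n)^2\le1+\frac Kn\,.
\]
\end{Theo}

\begin{Coro}\label{Cor4}
With the same constant $K$, for any $n\ge1$,
\[
1+\frac6{12\,n+5}\le A(n)\le B(n)\le1+\frac Kn\,.
\]
If $n\ge3$, then $A(n)\le1+4/(3\,n-8)$.
\end{Coro}

Two comments are in order. First, the gradient bound with constant $1$ is equivalent to the condition $\Gamma_2\ge0$ of D.~Bakry and M.~\'Emery~\cite{BE}. On $\HH^n$ the ratio $\Gamma_2(f)/|\nabla f|^2$ is unbounded from below for every $n$, so that the limit $1$ does not come from a pointwise curvature estimate. Second, (Q1) is settled, but we do not compute $C_p(n)$ for any fixed $n$. For $C_1(n)$, $A(n)$ and $B(n)$ we obtain the limit and the order of the correction, not its coefficient.

Let us describe what was known. Other proofs of~\eqref{LiThm}, and its consequences in terms of Cheeger, logarithmic Sobolev and isoperimetric inequalities, are due to D.~Bakry, F.~Baudoin, M.~Bonnefont and D.~Chafa\"\i~\cite{BBBC}. The result was extended to H-type groups, which include $\HH^n$, by N.~Eldredge~\cite{El} and by J.-Q.~Hu and H.-Q.~Li~\cite{HL}. For $p>1$, upper bounds in terms of integrals of the heat kernel were given by E.~Grong and A.~Thalmaier~\cite{GT}.

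The results closest to ours are the dimension-free bounds obtained by tensorization. M.~Gordina and L.~Luo~\cite{GL} bounded the logarithmic Sobolev constant of $\HH^n$ by that of $\HH^1$. Gradient bounds are treated in the same spirit in~\cite{Zh,BGS}. These arguments transfer the constants of $\HH^1$, which are strictly larger than $1$. As far as we know, convergence to the Euclidean value had not been established for any of the constants $C_p(n)$, $A(n)$, $B(n)$.

Our upper bounds come from writing a right-invariant derivative, under the measure $\mu$, as a horizontal vector field of length close to $1$. Several ingredients are borrowed. The reduction to the right-invariant derivative is that of~\cite{DM}. The Cheeger inequality is derived as in~\cite{BBBC}, where it is also observed that the left and right gradients of the heat kernel have the same length. Lemma~\ref{Lem:Weight} is a $U$-bound in the sense of~\cite{HZ}. The saddle point method for the heat kernel is classical, see~\cite{Ga,BGG,LZ}; here we need a version which is uniform in both the point and the dimension.

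Section~\ref{Sec:Prelim} contains the reductions. Theorem~\ref{Thm1} and the other lower bounds are proved in Section~\ref{Sec:Lower}. The upper bounds for $p>1$ and $p=1$ are established in Sections~\ref{Sec:Gauss} and~\ref{Sec:Phase}. An application to couplings and some open questions are given in Section~\ref{Sec:Further}.

\subsection*{Notations}
We write $\E f=\int f\,d\mu$ and denote by $\|\cdot\|_p$ the norm of $\mathrm L^p(\mu)$. The same symbols are used on the probability space of Section~\ref{Sec:Gauss}. We set $x=x_1$, $y=y_1$ and
\[
\Xh=\partial_x+\tfrac12\,y\,Z=X_1+y\,Z\,,
\]
which is the right-invariant field equal to $X_1$ at the origin. The letters $c$ and $C$, without an index, stand for positive absolute constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{Sec:Prelim}

The measure $\mu$ is the law of $(w(1),\zeta/2)$, where $w(\cdot)$ is a standard Brownian motion in $\R^{2n}$ and $\zeta=\sum_j\int_0^1(x_j\,dy_j-y_j\,dx_j)$. Its density $h$ is a positive Schwartz function. With
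\[
s=\tfrac12\,|w|^2\,,\quad\zeta=2\,z\,,
\]
L\'evy's formula~\cite{Le,Ga} reads
\begin{equation}\label{Levy}
\E\big[e^{i\lambda\zeta}\,\big|\,w\big]=\Big(\frac\lambda{\sinh\lambda}\Big)^n\,e^{-\,s\,(\lambda\coth\lambda-1)}\,.
\end{equation}
Hence $h$ depends only on $s$ and $\zeta$, and
\begin{equation}\label{Moments}
\E[z\,|\,w]=0\,,\quad\E[z^2\,|\,w]=\frac{n+|w|^2}{12}\,.
\end{equation}

\begin{Lemm}\label{Lem:Red}
The constant $C_p(n)$ is the best constant in
\begin{equation}\label{Red}
\E\,\Xh f\le C_p(n)\,\|\nabla f\|_p\quad\forall\,f\in C_c^\infty(\HH^n)\,,
\end{equation}
and this inequality extends to polynomials. Moreover $C_p(n)\le C_p(1)$, and
\begin{equation}\label{Smooth}
\|\nabla P_t\varphi\|_\infty\le C\,t^{-1/2}\,\|\varphi\|_\infty\quad\forall\,\varphi\in C_c^\infty(\HH^n)\,.
\end{equation}
\end{Lemm}

\begin{proof}
By left translations and dilations, it is enough to consider~\eqref{GB} and~\eqref{Smooth} at the origin, with $t=1$. The unitary group acts on $\HH^n$ by automorphisms which preserve $L$ and $|\nabla f|$, and it is transitive on the unit sphere of $\C^n$. We may therefore replace $|\nabla P_1f(0)|$ by $X_1P_1f(0)$. Since $P_1f(g)=\int f(g\cdot\tilde g)\,d\mu(\tilde g)$, this quantity is $\E\,\Xh f$. A cut-off argument extends~\eqref{Red} to polynomials.

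Next, $\mu$ is the law of $(w_1,w',z_1+z')$, where $(w_1,z_1)$ and $(w',z')$ are independent and distributed according to the heat kernel measures of $\HH^1$ and $\HH^{n-1}$. Let us condition on $(w',z')$. Inequality~\eqref{Red} on $\HH^1$ and Jensen's inequality give $C_p(n)\le C_p(1)$. An integration by parts on $\HH^1$ gives~\eqref{Smooth}, with $C$ equal to the integral of $|\Xh h|$ for $n=1$.
\end{proof}

We shall use the standard semigroup identities
\begin{align}
\E[f\varphi]-\E f\;\E\varphi&=\int_0^1P_t\big(\nabla P_{1-t}f\cdot\nabla P_{1-t}\varphi\big)(0)\,dt\,,\label{Cov}\\
\E\Big[F\log\frac F{\E F}\Big]&=\frac12\int_0^1P_t\Big(\frac{|\nabla P_{1-t}F|^2}{P_{1-t}F}\Big)(0)\,dt\,,\label{Ent}
\end{align}
where $f$, $\varphi\in C_c^\infty(\HH^n)$ and $F=f^2+\varepsilon$ with $\varepsilon>0$.

\begin{Lemm}\label{Lem:Semi}
We have $A(n)\le C_2(n)^2$ and $A(n)\le B(n)\le C_1(n)^2$. Moreover,
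\begin{equation}\label{Cheeger}
\E\,|f-\E f|\le C\,\E\,|\nabla f|\quad\forall\,f\in C_c^\infty(\HH^n)\,.
\end{equation}
\end{Lemm}

\begin{proof}
The first bound follows from~\eqref{Cov} with $\varphi=f$. The inequality $A(n)\le B(n)$ is obtained by linearization around constants. By~\eqref{GB} and the Cauchy--Schwarz inequality,
\[
\frac{|\nabla P_{1-t}F|^2}{P_{1-t}F}\le C_1(n)^2\,P_{1-t}\Big(\frac{|\nabla F|^2}F\Big)\le4\,C_1(n)^2\,P_{1-t}|\nabla f|^2\,.
\]
Inserting this in~\eqref{Ent} and letting $\varepsilon\to0$, we get $B(n)\le C_1(n)^2$.

Finally, by Lemma~\ref{Lem:Red}, the integrand in~\eqref{Cov} is at most
\[
C\,C_1(1)\,(1-t)^{-1/2}\,\|\varphi\|_\infty\,\E\,|\nabla f|\,.
\]
We integrate, take the supremum over $\|\varphi\|_\infty\le1$ and use~\eqref{LiThm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm1} and other lower bounds}\label{Sec:Lower}

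\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $n=1$, $w=r\,e^{i\phi}$ and $q=r^2$. The angle $\phi$ is uniform and independent of $(q,z)$. We have $\E\,q^k=2^k\,k!$ and, by~\eqref{Moments},
\[
\E\,z^2=\frac14\,,\quad\E[q\,z^2]=\frac56\,,\quad\E[q^2z^2]=\frac{14}3\,.
\]
We test~\eqref{Red} with
\[
f=14\,x+(15-q)\,y\,z\,.
\]
Since $\Xh f=14-2\,x\,y\,z+\frac12\,(15-q)\,y^2$, we find that
\[
\E\,\Xh f=14+\frac14\,\E\big[15\,q-q^2\big]=\frac{39}2\,.
\]
The fields $\partial_r$ and $\frac1r\,\partial_\phi+\frac r2\,Z$ form an orthonormal horizontal frame. In this frame the components of $\nabla f$ are
\[
14\cos\phi+(15-3\,q)\,z\sin\phi
\]
and
\[
(15-q)\,z\cos\phi-\big(14-\tfrac{15}2\,q+\tfrac12\,q^2\big)\sin\phi\,.
\]
Averaging over $\phi$, we obtain
\begin{align*}
2\,\E\,|\nabla f|^2&=196+\E\big[(450-120\,q+10\,q^2)\,z^2\big]\\
&\qquad+\E\big[196-210\,q+\tfrac{281}4\,q^2-\tfrac{15}2\,q^3+\tfrac14\,q^4\big]\\
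&=196+\frac{355}6+74=\frac{1975}6\,.
\end{align*}
Hence $C_2(1)^2\ge\frac{1521}4\cdot\frac{12}{1975}=\frac{4563}{1975}$.
\end{proof}

Let us record an elementary expansion. Assume that $W\ge-1$ is a random variable depending on $n$, with $\|W\|_k=O(1/n)$ for every fixed $k$. Then, for any fixed $p\in[1,\infty)$,
\begin{equation}\label{Taylor}
\big\|\sqrt{1+W}\,\big\|_p=1+\tfrac12\,\E W+O\big(n^{-2}\big)\,.
\end{equation}
Indeed $|(1+W)^{p/2}-1-\frac p2\,W|$ is bounded by $W^2+|W|^{p+2}$ times a constant which depends only on $p$.

\begin{Lemm}\label{Lem:Lower}
For any $n\ge1$,
\[
C_2(n)^2\ge1+\frac4{3\,n+1}\quad\mbox{and}\quad A(n)\ge1+\frac6{12\,n+5}\,.
\]
For any fixed $p\in[1,\infty)$, we have $C_p(n)\ge1+\frac2{3\,n}+O(n^{-2})$.
\end{Lemm}

\begin{proof}
Take $f=x+a\,y\,z$ with $a\in\R$. Then $\E\,\Xh f=1+a/2$ and $|\nabla f|^2=1+W$, where
\[
W=-\,a\,y^2+a^2\,\big(z^2+x\,y\,z+\tfrac14\,y^2\,|w|^2\big)\,.
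\]
From~\eqref{Moments} and $\E[y^2|w|^2]=2\,n+2$ we get
\[
\E\,|\nabla f|^2=1-a+\frac{3\,n+2}4\,a^2\,,\quad\Var_\mu(f)=1+\frac{3\,n+2}{12}\,a^2\,.
\]
The choice $a=4/(3\,n+3)$ gives $C_2(n)^2\ge(3\,n+5)/(3\,n+1)$. The choice $a=3/(3\,n+2)$ gives $A(n)\ge(12\,n+11)/(12\,n+5)$.

Finally let $a=4/(3\,n)$, so that $\E W=O(n^{-2})$. The variable $z$ is a sum of $n$ independent, centered, identically distributed variables with finite moments. Hence $\|z\|_k=O(\sqrt n)$ and $\|W\|_k=O(1/n)$. By~\eqref{Taylor}, $\|\nabla f\|_p=1+O(n^{-2})$, and the last claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates based on Gaussian integrations by parts}\label{Sec:Gauss}

Assume that $m=n-1\ge2$. Our goal is to trade the vertical term $y\,Zf$ in $\Xh f$ for small horizontal derivatives. We do it on a larger probability space.

Let $(x(t),y(t))$ be a planar Brownian motion, with endpoint $w_1=x+i\,y$, and let $\zeta_1=\int_0^1(x\,dy-y\,dx)$. Let $b(t)$ be an independent Brownian motion in $\C^m$. We identify $\C^m$ with $\R^{2m}$ and set
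\[
\rho=|b(1)|^2\,,\quad T=\int_0^1|b(t)|^2\,dt\,,\quad\zeta'=\int_0^1(i\,b)\cdot db\,.
\]
The martingales $\int|b|^{-1}\,b\cdot db$ and $\int|b|^{-1}\,(i\,b)\cdot db$ are independent Brownian motions, and the Bessel process $|b|$ is a function of the first one. Hence, conditionally on $|b(\cdot)|$, the variable $\zeta'$ is a centered Gaussian with variance $T$.

Let $\omega$ be uniform on the unit sphere of $\C^m$ and independent of all these variables, and put $w'=\sqrt\rho\,\omega$. By~\eqref{Levy}, $(w',\zeta')$ has the same law as $(b(1),\zeta')$. Therefore
\[
\big(w_1,\;w',\;\tfrac12\,(\zeta_1+\zeta')\big)
\]
has law $\mu$. In this section, $f$ and its derivatives are evaluated at this point. We also set
\[
\xi=\int_0^1x(t)\,dt-x\,.
\]
This variable is independent of $y$, and $\E\,\xi^2=1/3$.

\begin{Lemm}\label{Lem:Field}
For any $\beta\in\R$, there is a random vector $V\in\R^{2n}$ such that $\E\,\Xh f=\E[V\cdot\nabla f]$ for all $f\in C_c^\infty(\HH^n)$, and $|V|^2=1+W$ with
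\[
W=\beta^2\,\zeta'^2+\frac4\rho\,\Big(\big(1-\tfrac12\,\beta\,T\big)\,y+\beta\,\xi\,\zeta'\Big)^2\,.
\]
\end{Lemm}

\begin{proof}
We compute $\E[\zeta'\,y\,f]$ in two ways. A Gaussian integration by parts in $\zeta'$ gives $\frac12\,\E[T\,y\,Zf]$. On the other hand,
\[
\tfrac12\,\zeta_1=\int_0^1x(t)\,dy(t)-\tfrac12\,x\,y=\big(\xi+\tfrac12\,x\big)\,y+\eta\,,
\]
where $\eta=\int_0^1x(t)\,dy(t)-y\int_0^1x(t)\,dt$. Conditionally on $x(\cdot)$, the variables $\eta$ and $y$ are jointly Gaussian and uncorrelated, hence independent. An integration by parts in $y$ thus gives $\E[\zeta'\,(Y_1f+\xi\,Zf)]$. We conclude that
\[
\E\Big[\zeta'\,Y_1f-\big(\tfrac12\,T\,y-\xi\,\zeta'\big)\,Zf\Big]=0\,.
\]
Adding $\beta$ times this identity to $\E\,\Xh f=\E[X_1f+y\,Zf]$, we get
\[
\E\,\Xh f=\E\big[X_1f+\beta\,\zeta'\,Y_1f+G\,Zf\big]\,,\quad G=\big(1-\tfrac12\,\beta\,T\big)\,y+\beta\,\xi\,\zeta'\,.
\]

It remains to remove $Z$. We have
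\[
\sum_{j\ge2}(x_j\,Y_j-y_j\,X_j)=\Theta+\tfrac12\,\rho\,Z\,,
\]
where $\Theta$ generates the rotations $w'\mapsto e^{i\alpha}\,w'$. Since $G$ and $\rho$ do not depend on $\omega$, averaging over $\omega$ shows that $\E[\rho^{-1}\,G\,\Theta f]=0$. Hence
\[
\E[G\,Zf]=\E\Big[\frac{2\,G}\rho\sum_{j\ge2}(x_j\,Y_jf-y_j\,X_jf)\Big]\,.
\]
The vector $V=\big(1,\;\beta\,\zeta',\;2\,\rho^{-1}\,G\,i\,w'\big)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
The lower bounds are in Lemma~\ref{Lem:Lower}. By Lemma~\ref{Lem:Field} and H\"older's inequality,
\begin{equation}\label{Holder}
C_p(n)\le\big\|\sqrt{1+W}\,\big\|_{p/(p-1)}\,.
\end{equation}
We have $\E\rho=2\,m$ and $\E\rho^{-1}=1/(2\,m-2)$. The quantity $\E[e^{-\lambda^2T/2}\,|\,\rho]$ is given by~\eqref{Levy}, with $n$ replaced by $m$ and $s=\rho/2$. Expanding its logarithm up to order $\lambda^4$, we find that
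\[
\E[T\,|\,\rho]=\frac{m+\rho}3\,,\quad\Var(T\,|\,\rho)=\frac{2\,m+4\,\rho}{45}\,.
\]
In particular $\E\,\zeta'^2=\E\,T=m$. With $\beta=2/(3\,m)$, we obtain
\begin{align*}
\E W&=\beta^2\,m+4\,\E\Big[\frac1\rho\,\Big(\big(1-\tfrac12\,\beta\,T\big)^2+\tfrac13\,\beta^2\,T\Big)\Big]\\
&=\frac4{9\,m}+4\,\E\Big[\frac1\rho\,\Big(\frac89-\frac\rho{9\,m}\Big)^2\Big]+\frac{16}{9\,m^2}\,\E\Big[\frac{11\,m+12\,\rho}{90\,\rho}\Big]\\
&=\frac{128}{81\,(m-1)}-\frac{20}{81\,m}+\frac4{405\,m^2}\,\Big(\frac{11\,m}{m-1}+24\Big)\,.
\end{align*}
The last term is at most $28/\big(81\,m\,(m-1)\big)$, so that
\[
\E W\le\frac{4\,(9\,m+4)}{27\,m\,(m-1)}\le\frac4{3\,m-5}=\frac4{3\,n-8}\,.
\]
This proves the upper bound for $p=2$.

For fixed $k$ and $n\to\infty$, we have $\|T\|_k=O(n)$, $\|\zeta'\|_k=O(\sqrt n)$ and $\|\rho^{-1}\|_k=O(1/n)$. Hence $\|W\|_k=O(1/n)$, and the upper bound for general $p$ follows from~\eqref{Holder} and~\eqref{Taylor}.
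\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates based on the phase of the gradient}\label{Sec:Phase}

The vector $V$ of Lemma~\ref{Lem:Field} is unbounded, so it cannot be used for $p=1$. We shall instead construct a field of length exactly $1$, at the price of a small term of order zero. Viewing $h$ as a function of $(s,\zeta)$, let us define
\[
R=-\,\partial_s\log h\,,\quad S=-\,\partial_\zeta\log h\,,\quad\Lambda=R+i\,S\,.
\]
The main point is that the argument of $\Lambda$ varies slowly on the whole group.

\begin{Lemm}\label{Lem:Saddle}
There is an absolute constant $n_0$ such that, for any $n\ge n_0$, $s\ge0$ and $\zeta\in\R$, we have $|\Lambda|\ge1/\pi$, and the function $\sigma=\Lambda/|\Lambda|$ satisfies
\[
|\partial_s\sigma|+|\partial_\zeta\sigma|\le\frac C{n+s}\,.
\]
\end{Lemm}

\begin{proof}
\emph{Step 1: choice of the contour.} In the strip $|\Re u|<\pi$, let
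\begin{align*}
\Psi(u)&=n\,\log\frac u{\sin u}-s\,u\cot u\\
&=-\,s+\sum_{k\neq0}\Big[-\,n\,\log\Big(1-\frac u{k\pi}\Big)+\frac{s\,u}{k\pi-u}\Big]\,,
\end{align*}
where the terms $k$ and $-k$ are summed together. For $\theta\in(-\pi,\pi)$, $\tau\in\R$ and $d_k=|k\pi-\theta|$, we have
\begin{equation}\label{RePsi}
\Re\Psi(\theta+i\tau)-\Psi(\theta)=-\sum_{k\neq0}\Big[\frac n2\,\log\Big(1+\frac{\tau^2}{d_k^2}\Big)+\frac{s\,|k|\,\pi}{d_k}\,\frac{\tau^2}{d_k^2+\tau^2}\Big]\,.
\end{equation}
We invert the Fourier transform in~\eqref{Levy} and shift the contour, which is allowed by the decay in~\eqref{RePsi}. This gives
\begin{equation}\label{Contour}
h(s,\zeta)=\gamma_n\int_\R e^{\Psi(\theta+i\tau)-\zeta\,(\theta+i\tau)}\,d\tau\quad\forall\,\theta\in(-\pi,\pi)\,,
\end{equation}
where $\gamma_n>0$ depends only on $n$. Since
\[
\Psi''(u)=\sum_{k\neq0}\Big[\frac n{(k\pi-u)^2}+\frac{2\,s\,k\pi}{(k\pi-u)^3}\Big]\,,
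\]
the function $\Psi'$ increases from $-\infty$ to $+\infty$ on $(-\pi,\pi)$. We fix $(s,\zeta)$, choose $\theta$ such that $\Psi'(\theta)=\zeta$, and set
\[
\delta=\pi-|\theta|\,,\quad N=n+\frac s\delta\,,\quad F(t)=e^{\Psi(\theta+i\delta t)-\Psi(\theta)-i\delta t\zeta}\,.
\]

\medskip\noindent\emph{Step 2: estimates of $F$.} In~\eqref{RePsi}, we keep only one term, with $|k|=1$ and $d_k=\delta$. Using $\log(1+t^2)\ge t^2/(1+t^2)$, we find that
\[
|F(t)|\le(1+t^2)^{-n/4}\,\exp\Big(-\frac N4\,\frac{t^2}{1+t^2}\Big)\,.
\]
Assume that $n\ge8$. Then $|F(t)|\le e^{-Nt^2/8}$ if $|t|\le1$, and $|F(t)|\le(1+t^2)^{-2}\,e^{-N/8}$ if $|t|\ge1$. It follows that
\begin{equation}\label{Upper}
\int_\R|t|^j\,|F(t)|\,dt\le C\,N^{-(j+1)/2}\,,\quad j=0,1,2\,.
\end{equation}

For all $k\neq0$ and $\tau\in\R$, we have $|k\pi-\theta-i\tau|\ge d_k\ge|k|\,\delta/2$. The series for $\Psi''$ and its derivative then show that
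\[
N\le\delta^2\,\Psi''(\theta)\le C\,N\,,\quad\delta^3\,|\Psi'''(\theta+i\tau)|\le C\,N\,.
\]
Hence, for some $a\in[1,C]$,
\[
F\big(t/\sqrt N\big)=\exp\Big(-\tfrac12\,a\,t^2+O\big(|t|^3/\sqrt N\big)\Big)\,,
\]
with an absolute implied constant. Together with the above bounds on $|F|$, this shows that $\sqrt N\int_\R F\,dt-\sqrt{2\pi/a}$ tends to $0$ as $N\to\infty$, uniformly in the other parameters. The integral of $F$ is real by~\eqref{Contour}, and $N\ge n$. If $n_0$ is large enough, we thus have
\begin{equation}\label{LowerF}
\int_\R F(t)\,dt\ge c\,N^{-1/2}\,.
\end{equation}

\medskip\noindent\emph{Step 3: derivatives of $\log h$.} For functions $f$, $g$ on the strip, let
\[
\langle f\rangle=\frac{\int_\R f(\theta+i\delta t)\,F(t)\,dt}{\int_\R F(t)\,dt}\,,\quad[f,g]=\langle f\,g\rangle-\langle f\rangle\,\langle g\rangle\,.
\]
The bracket is unchanged if constants are added to $f$ or $g$. Denote by $u$ the identity function and let $v=u\cot u$. Differentiating~\eqref{Contour} with $\theta$ held fixed, we obtain
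\[
S=\langle u\rangle\,,\quad R=\langle v\rangle
\]
and
\[
\partial_\zeta S=-\,[u,u]\,,\quad\partial_sS=\partial_\zeta R=-\,[u,v]\,,\quad\partial_sR=-\,[v,v]\,.
\]

The function $v'=\cot u-u/\sin^2u$ has double poles at $\pm\pi$, and it is bounded on the strip outside any neighborhood of these two points. Hence $|v'|\le C/\delta^2$ on the line $\Re u=\theta$. At the point $u=\theta+i\delta t$, this gives
\[
|u-\theta|=\delta\,|t|\,,\quad|v-\theta\cot\theta|\le C\,|t|/\delta\,.
\]
From~\eqref{Upper} and~\eqref{LowerF}, and since $\delta\le\pi$, we deduce that
\begin{equation}\label{First}
|S-\theta|\le\frac{C\,\delta}{\sqrt N}\,,\quad|R-\theta\cot\theta|\le\frac C{\delta\,\sqrt N}
\end{equation}
and, if $\partial$ stands for either $\partial_s$ or $\partial_\zeta$,
\[
|\partial S|\le\frac CN\,,\quad|\partial R|\le\frac C{\delta^2\,N}\,.
\]

Now $|\theta\cot\theta+i\,\theta|=\theta/\sin\theta$ lies between $\pi/(2\,\delta)$ and $C/\delta$. After increasing $n_0$, we read from~\eqref{First} that
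\[
|\Lambda|\ge\frac1\delta\ge\frac1\pi\,,\quad|R|\le\frac C\delta\,,\quad|S|\le C\,.
\]
Therefore
\[
|\partial\sigma|=\frac{|R\,\partial S-S\,\partial R|}{|\Lambda|^2}\le C\,\delta^2\,\Big(\frac1{\delta\,N}+\frac1{\delta^2\,N}\Big)\le\frac CN\,,
\]
and we conclude because $N\ge(n+s)/\pi$.
\end{proof}

In the remainder of this section we assume that $n\ge n_0$. We identify a complex-valued function $U$ with the horizontal field $(\Re U)\,X_1+(\Im U)\,Y_1$. With $D=X_1+i\,Y_1$, we have
\[
U\cdot\nabla f=\Re\big(\overline U\,Df\big)\,,\quad\operatorname{div}U=\Re\big(D\,\overline U\big)\,.
\]
If $\varphi$ depends only on $(s,\zeta)$, then $D\varphi=w_1\,(\partial_s\varphi+i\,\partial_\zeta\varphi)$ and $\Xh\varphi=x\,\partial_s\varphi+y\,\partial_\zeta\varphi$. In particular,
\begin{equation}\label{Grad}
D\log h=-\,w_1\,\Lambda\,,\quad\Xh\log h=-\Re\big(w_1\,\overline\Lambda\big)\,,\quad|D\,\overline\sigma|\le\frac{C\,|w_1|}{n+s}\,.
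\end{equation}
Assume that $U$ is smooth and bounded, with bounded divergence, and that $g$ is Lipschitz and constant outside a compact set. Since $h$ is a Schwartz function, we can integrate by parts:
\begin{equation}\label{IPP}
\E[U\cdot\nabla g]=-\,\E\big[g\,(\operatorname{div}U+U\cdot\nabla\log h)\big]\,.
\end{equation}

\begin{Lemm}\label{Lem:Weight}
For any $f\in C_c^\infty(\HH^n)$, we have
\[
\E\big[\,|w_1|\,|f-\E f|\,\big]\le C\,\E\,|\nabla f|\,.
\]
\end{Lemm}

\begin{proof}
Let $\ell=(1+|w_1|^2)^{1/2}$ and $U=\sigma\,w_1/\ell$, so that $|U|\le1$. By~\eqref{Grad} and Lemma~\ref{Lem:Saddle},
\[
-\,U\cdot\nabla\log h=|\Lambda|\,\frac{|w_1|^2}\ell\ge\frac{|w_1|-1}\pi\,.
\]
We have $D(\overline{w_1}/\ell)=2/\ell-|w_1|^2/\ell^3\in(0,2]$ and $|w_1|^2\le2\,s$. Hence $|\operatorname{div}U|\le C$. We apply~\eqref{IPP} with $g=|f-\E f|$ and get
\[
\E\big[\,|w_1|\,g\big]\le\pi\,\E\,|\nabla f|+C\,\E\,g\,.
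\]
The last term is estimated by~\eqref{Cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
The lower bound follows from Lemma~\ref{Lem:Lower}, since $C_1(n)\ge C_2(n)$.

For the upper bound, consider the unit field $U=\sigma^2$. It satisfies $\overline U\,\Lambda=\overline\Lambda$. Hence, by~\eqref{Grad},
\[
U\cdot\nabla\log h=\Xh\log h\quad\mbox{and}\quad|\operatorname{div}U|\le\frac{C\,|w_1|}n\,.
\]
Let $f\in C_c^\infty(\HH^n)$ and $g=f-\E f$. The field $\Xh$ is divergence free, so that~\eqref{IPP} gives
\[
\E\,\Xh f=-\,\E\big[g\,\Xh\log h\big]=\E[U\cdot\nabla f]+\E[g\operatorname{div}U]\,.
\]
Using $|U|=1$ and Lemma~\ref{Lem:Weight}, we obtain
\[
\E\,\Xh f\le\Big(1+\frac Cn\Big)\,\E\,|\nabla f|\,.
\]
By Lemma~\ref{Lem:Red}, this means that $C_1(n)\le1+C/n$ for $n\ge n_0$. For $n<n_0$, we have $C_1(n)\le C_1(1)<\infty$, and it is enough to enlarge $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor4}]
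The lower bound is in Lemma~\ref{Lem:Lower}. The other inequalities follow from Lemma~\ref{Lem:Semi} and Theorems~\ref{Thm2} and~\ref{Thm3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further considerations}\label{Sec:Further}

\subsection{Couplings of heat kernels}

Let $d$ be the Carnot--Carath\'eodory distance on $\HH^n$ and let $\mathrm W_q$ be the associated Wasserstein distance of order $q\in(1,\infty]$. By the duality theorem of K.~Kuwada~\cite{Ku}, if $1/p+1/q=1$, then $C_p(n)$ is also the best constant in
\[
\mathrm W_q\big(P_t(g,\cdot),P_t(\tilde g,\cdot)\big)\le C_p(n)\,d(g,\tilde g)\quad\forall\,g,\,\tilde g\in\HH^n\,,\;\forall\,t>0\,.
\]
According to Theorem~\ref{Thm3}, at any given time the heat kernels issued from $g$ and $\tilde g$ can therefore be coupled so that the distance is almost surely at most $\sqrt{1+K/n}\;d(g,\tilde g)$. The order $1/n$ cannot be improved. According to Theorem~\ref{Thm1}, the heat flow on $\HH^1$ can increase $\mathrm W_2$ by a factor larger than $3/2$.

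\subsection{Concluding remarks and open questions}

The bound of Theorem~\ref{Thm1} comes from a single polynomial, and we do not expect it to be optimal. The values of $C_1(1)$ and $C_2(1)$ remain unknown.

The coefficient $2/3$ in Theorem~\ref{Thm2} does not depend on $p$. Is it still the right one for $p=1$? Lemma~\ref{Lem:Lower} shows that it is a lower bound. Our constant $K$ is not explicit, in particular because~\eqref{Cheeger} relies on~\eqref{LiThm}.

Corollary~\ref{Cor4} places the limit points of $n\,(A(n)-1)$ in the interval $[1/2,4/3]$. Is the limit equal to $1/2$? It would also be interesting to know whether $A(n)=B(n)$ for large $n$, as is the case for the Gaussian measure.

\end{document}
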